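\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\conv}{\star}
\newcommand{\CX}[1]{\Lambda_{#1}^{\blacksquare}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short proofs of the dimension hopping theorems for zonal functions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integration and differentiation carry positive definite zonal functions between
spheres whose dimensions differ by two, and they link the convolutions on those
spheres. We give short proofs of these theorems of Beatson and zu Castell. The
result on differentiation follows because every tail of a Schoenberg series is
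largest at $x=1$. The convolution formula follows from one integration by parts in
the unit disc, with no use of orthogonal expansions. Both arguments need weaker
hypotheses than the original statements.
\end{abstract}

\section{Introduction}

This paper simplifies the proofs of the dimension hopping theorems of Beatson and
zu Castell~\cite{BzC}. These theorems concern spherical versions of the
\emph{mont\'ee} and \emph{descente} of Matheron~\cite{Ma}, and are used to build
locally supported kernels for interpolation and for covariance modelling. There
are three of them, numbered 2.2, 2.3 and 4.1 in the arXiv version of~\cite{BzC}.
The first two describe how the operators act on positive definite functions, and
the third how they act on convolutions. All three are proved below in full.

\begin{definition}
Let $m\in\N$. A function $f\in C[-1,1]$ belongs to $\Lambda_m$ if the matrix
$[f(\xi_i^T\xi_j)]_{i,j}$ is positive semi-definite for every finite collection of
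distinct points $\xi_i$ on the unit sphere $\Sph^m\subset\R^{m+1}$. It belongs to
$\Lambda_m^+$ if every such matrix is positive definite.
\end{definition}

For $\lambda\ge0$ let $W_n^\lambda$ be the Gegenbauer polynomial of degree $n$,
scaled to take the value $1$ at $x=1$. Thus
$W_n^\lambda=C_n^\lambda/C_n^\lambda(1)$ for $\lambda>0$, and $W_n^0=T_n$. These
polynomials are orthogonal for the weight $(1-x^2)^{\lambda-1/2}$. We need two
other textbook facts \cite[18.6.1, 18.9.19, 18.9.21, 18.14.4]{DLMF}:
\begin{gather}
|W_n^\lambda(x)|\le W_n^\lambda(1)=1,\qquad -1\le x\le1, \label{eq:bound}\\
(W_n^\lambda)'=\kappa_n W_{n-1}^{\lambda+1},\qquad
\kappa_n=\frac{n(n+2\lambda)}{2\lambda+1}\ge1,\qquad n\ge1. \label{eq:deriv}
\end{gather}
The description of $\Lambda_m$ in terms of these polynomials is due to
Schoenberg~\cite{Sc}.

\begin{theorem}\label{thm:schoenberg}
Let $\lambda=(m-1)/2$. The cone $\Lambda_m$ consists exactly of the functions
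\begin{equation}\label{eq:series}
f=\sum_{n=0}^\infty a_nW_n^\lambda,\qquad a_n\ge0,\qquad \sum_{n=0}^\infty a_n<\infty .
\end{equation}
\end{theorem}

By \eqref{eq:bound} the series converges uniformly, so the $a_n$ are the
Gegenbauer coefficients of $f$. Their signs are unaffected by our scaling. As
in~\cite{BzC}, write $\Lambda_m^\boxplus$ for the set of $f\in\Lambda_m$ having
$a_n>0$ for infinitely many even $n$ and infinitely many odd $n$. Write $\CX{m}$
for the set of nonnegative $f\in\Lambda_m$ having $a_n>0$ for every $n$. Xu and
Cheney~\cite{XC} showed that $\CX{m}\subset\Lambda_m^+$, and Chen, Menegatto and
Sun~\cite{CMS} showed that
\begin{equation}\label{eq:CMS}
\Lambda_m^+=\Lambda_m^\boxplus,\qquad m\ge2 .
\end{equation}
Theorem~\ref{thm:schoenberg} and \eqref{eq:CMS} are the common starting point of
\cite{BzC} and of this paper. They serve only to translate statements about cones
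into statements about coefficients.

\medskip
The proof of the descente theorem in~\cite{BzC} first computes the formal
Gegenbauer series of $f'$ (their Lemma~2.4), using several recurrences, the norms
of the polynomials and a limit $\lambda\to0$. It then obtains convergence from a
theorem on Ces\`aro summability. Massa, Peron and Porcu~\cite{MPP} follow a similar
plan on complex spheres, with the Poisson--Szeg\H{o} kernel in the second step.
Tr\"ubner and Ziegel~\cite[Lemma~2.1 and Section~3]{TZ} found the sharp condition
for the descente, namely $\sum n^2a_n<\infty$, and showed that it amounts to
smoothness at the pole. They do so by re-expanding $f$ on the circle and finding
the asymptotics of moments of the connection coefficients. That moment criterion
also appears in Guinness and Fuentes~\cite{GF}, and is used in the recent work of
Ge~\cite{Ge}. Here the coefficient lemma, the summability theory and the
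asymptotics are all replaced by the single inequality \eqref{eq:tail}. The idea is
adapted from the classical proof that a distribution with a twice differentiable
characteristic function has a finite second moment \cite[Section~XV.4]{Fe}. For
the mont\'ee the known argument, term by term integration \cite{BzC,TZ}, is already
short, and we keep it in substance.

The convolution theorem is proved in~\cite{BzC} by comparing Gegenbauer
coefficients. This requires Lemma~2.4 again, the multiplier property of the
convolution, the evaluation of a ratio of normalizing constants, and a uniqueness
theorem derived from Kogbetliantz's work on Ces\`aro means. We instead differentiate
the integral that defines the convolution. The model for this is Price's
formula~\cite{Pr}, $\frac{d}{d\rho}\,{\mathbb E}[F(X)G(Y)]={\mathbb E}[F'(X)G'(Y)]$,
for standard normal variables with correlation $\rho$. Such arguments were
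extended to elliptically contoured distributions by Joag-Dev, Perlman and
Pitt~\cite{JPP} and by Gordon~\cite{Go}, and our integration by parts
\eqref{eq:parts} is a case of Stein's lemma for such distributions~\cite{LN}. What
we add is the observation that the convolution theorem is a formula of this kind.

\medskip
Section~\ref{sec:operators} treats the mont\'ee and descente, and
Section~\ref{sec:convolution} treats convolution. Neither section depends on the
other's results.

\section{The mont\'ee and descente operators}\label{sec:operators}

This section shows that integration takes positive definite functions two
dimensions down, and that differentiation takes them two dimensions up.

\begin{definition}
The mont\'ee of $f\in L^1[-1,1]$ is $(\CI f)(x)=\int_{-1}^xf(u)\,du$. The descente
of $f$ is $\CD f=f'$, with one-sided derivatives at $\pm1$.
\end{definition}

\begin{theorem}\label{thm:montee}
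Let $m\ge1$.
\begin{itemize}
\item[(a)] For each $f\in\Lambda_{m+2}$ some constant $C$ makes
$C+\CI f\in\Lambda_m$. If $f\in\Lambda_{m+2}^+$, then moreover
$C+\CI f\in\Lambda_m^\boxplus$. In both assertions $C=0$ is allowed when $f\ge0$.
\item[(b)] The operator $\CI$ maps $\CX{m+2}$ into $\CX{m}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:descente}
Let $m\ge1$, and let $f\in\Lambda_m$ have a finite left derivative at $x=1$. Then
$f\in C^1[-1,1]$ and $\CD f\in\Lambda_{m+2}$. If $f\in\Lambda_m^\boxplus$, then
moreover $\CD f\in\Lambda_{m+2}^+$.
\end{theorem}

In~\cite{BzC} the continuity of $f'$ on $[-1,1]$ is a hypothesis, whereas here it
is a conclusion. That smoothness at the pole is enough was shown in~\cite{TZ}.

\subsection{Proofs of Theorems~\ref{thm:montee} and~\ref{thm:descente}}

Put $\lambda=(m-1)/2$, so that the index belonging to $\Sph^{m+2}$ is $\lambda+1$.
Whenever $a_n\ge0$ and $\sum_{n\ge1}\kappa_na_n<\infty$, we have
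\begin{equation}\label{eq:termwise}
\CD\sum_{n=1}^\infty a_nW_n^\lambda=\sum_{n=1}^\infty\kappa_na_nW_{n-1}^{\lambda+1}
\qquad\text{on }[-1,1].
\end{equation}
Indeed, by \eqref{eq:bound} and \eqref{eq:deriv} both series converge uniformly,
and the second is the term by term derivative of the first.

\begin{proof}[Proof of Theorem~\ref{thm:montee}]
Write $f=\sum_{n\ge0}b_nW_n^{\lambda+1}$ by Theorem~\ref{thm:schoenberg}, and set
$a_n=b_{n-1}/\kappa_n$ for $n\ge1$. By \eqref{eq:termwise} there is a real number
$a_0$ with
\[
\CI f=a_0+\sum_{n=1}^\infty a_nW_n^\lambda .
\]
Thus $C+\CI f\in\Lambda_m$ for every $C\ge-a_0$. Since $a_n>0$ exactly when
$b_{n-1}>0$, the assertion about $\Lambda_{m+2}^+$ follows from \eqref{eq:CMS}. By
orthogonality $a_0$ is the mean of $\CI f$ for the weight $(1-x^2)^{\lambda-1/2}$.
If $f\ge0$, then $\CI f\ge0$, so $a_0\ge0$, and $a_0>0$ unless $f\equiv0$. This
completes (a) and also gives (b).
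\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descente}]
Write $f$ as in \eqref{eq:series}. For each $N$ the tail
\[
r_N=f-\sum_{n=0}^Na_nW_n^\lambda=\sum_{n>N}a_nW_n^\lambda
\]
has a left derivative at $1$, since it is $f$ minus a polynomial. By
\eqref{eq:bound} it attains its maximum over $[-1,1]$ at $1$. Therefore
\begin{equation}\label{eq:tail}
0\le r_N'(1)=f'(1)-\sum_{n=1}^N\kappa_na_n .
\end{equation}
Hence $\sum\kappa_na_n<\infty$, and \eqref{eq:termwise} gives
$f'=\sum_{n\ge1}\kappa_na_nW_{n-1}^{\lambda+1}$. So $f'$ is continuous and lies in
$\Lambda_{m+2}$ by Theorem~\ref{thm:schoenberg}. If $f\in\Lambda_m^\boxplus$, the
same formula and \eqref{eq:CMS} give
$f'\in\Lambda_{m+2}^\boxplus=\Lambda_{m+2}^+$.
\end{proof}

\section{Dimension hopping for convolutions}\label{sec:convolution}

This section relates the Gegenbauer convolutions $\conv_\lambda$ and
$\conv_{\lambda+1}$, whose definition is recalled in Section~\ref{sec:disc}. When
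$2\lambda+1$ is an integer they are, up to constant factors, the convolutions of
zonal functions on $\Sph^{2\lambda+1}$ and $\Sph^{2\lambda+3}$. The result holds for
every real $\lambda\ge0$.

\begin{theorem}\label{thm:conv}
Let $\lambda\ge0$ and $f,g\in L^1[-1,1]$. Then $(\CI f)\conv_\lambda(\CI g)$ is
absolutely continuous on $[-1,1]$ and continuously differentiable on $(-1,1)$, and
\begin{equation}\label{eq:hop}
(f\conv_{\lambda+1}g)(x)=(2\lambda+1)\,\CD\bigl[(\CI f)\conv_\lambda(\CI g)\bigr](x),
\qquad -1<x<1 .
\end{equation}
\end{theorem}

In~\cite{BzC} the absolute continuity is assumed, and \eqref{eq:hop} is obtained
almost everywhere.

\subsection{The convolution as an integral over the disc}\label{sec:disc}

For $\lambda>0$ put
\[
c_\lambda=\frac{\Gamma(\lambda+\frac12)}{\sqrt\pi\,\Gamma(\lambda)},\qquad
\Delta=1-x^2-y^2-z^2+2xyz .
\]
The convolution of Hirschman~\cite{Hi} used in~\cite{BzC} integrates $f(y)g(z)$
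against the kernel of Gegenbauer's product formula,
\[
c_\lambda\,\Delta^{\lambda-1}\bigl[(1-x^2)(1-y^2)(1-z^2)\bigr]^{1/2-\lambda}
\quad\text{where }\Delta>0,\qquad 0\quad\text{elsewhere},
\]
with the weight $(1-t^2)^{\lambda-1/2}$ in each of the variables $y$ and $z$. That
is, for $|x|<1$,
\begin{equation}\label{eq:def}
(f\conv_\lambda g)(x)=c_\lambda(1-x^2)^{1/2-\lambda}
\iint_{\Delta>0}f(y)g(z)\,\Delta^{\lambda-1}\,dy\,dz .
\end{equation}
For $\lambda=0$ the definition is
$(f\conv_0g)(\cos\theta)=\frac12\int_{-\pi}^{\pi}f(\cos t)\,g(\cos(\theta-t))\,dt$.

In \eqref{eq:def} substitute $x=\cos\theta$, $y=u$ and
$z=u\cos\theta+v\sin\theta$. Then $dy\,dz=\sin\theta\,du\,dv$ and
\[
\Delta=(1-x^2)(1-y^2)-(z-xy)^2=(1-u^2-v^2)\sin^2\theta .
\]
The powers of $\sin\theta$ cancel, leaving
\begin{equation}\label{eq:disc}
(f\conv_\lambda g)(\cos\theta)=\int f(u)\,g(u\cos\theta+v\sin\theta)\,d\sigma_\lambda(u,v),
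\end{equation}
where $d\sigma_\lambda=c_\lambda(1-u^2-v^2)^{\lambda-1}\,du\,dv$ on the unit disc.
Formula \eqref{eq:disc} also holds for $\lambda=0$, with $\sigma_0$ equal to half of
arc length on the unit circle. Each $\sigma_\lambda$ is finite and rotation
invariant. For continuous $f$ and $g$, \eqref{eq:disc} supplies the values at
$x=\pm1$ as well.

The measures for $\lambda$ and $\lambda+1$ are linked by an integration by parts. For every
polynomial $\psi(u,v)$,
\begin{equation}\label{eq:parts}
(2\lambda+1)\int v\,\psi\,d\sigma_\lambda=\int\frac{\partial\psi}{\partial v}\,d\sigma_{\lambda+1}.
\end{equation}
For $\lambda>0$ this holds because $(1-u^2-v^2)^\lambda$ vanishes on the circle and
has $v$-derivative $-2\lambda v(1-u^2-v^2)^{\lambda-1}$, while
$2\lambda c_{\lambda+1}=(2\lambda+1)c_\lambda$. For $\lambda=0$ it is the divergence
theorem, since $d\sigma_1=\frac12\,du\,dv$.

\subsection{Proof of Theorem~\ref{thm:conv}}

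Put $F=\CI f$, $G=\CI g$ and $h(\theta)=(F\conv_\lambda G)(\cos\theta)$. By the
chain rule, \eqref{eq:hop} is the statement
\begin{equation}\label{eq:goal}
-(2\lambda+1)\,h'(\theta)=\sin\theta\,(f\conv_{\lambda+1}g)(\cos\theta),
\qquad 0<\theta<\pi .
\end{equation}

First let $f$ and $g$ be polynomials. Rotating the disc through the angle $t$ in
\eqref{eq:disc} gives
\[
h(\theta+t)=\int F(u\cos t-v\sin t)\,G(u\cos\theta+v\sin\theta)\,d\sigma_\lambda .
\]
Differentiate at $t=0$ and apply \eqref{eq:parts}:
\begin{align*}
-(2\lambda+1)\,h'(\theta)
&=(2\lambda+1)\int v\,f(u)\,G(u\cos\theta+v\sin\theta)\,d\sigma_\lambda\\
&=\sin\theta\int f(u)\,g(u\cos\theta+v\sin\theta)\,d\sigma_{\lambda+1}.
\end{align*}
This is \eqref{eq:goal}.

Now let $f,g\in L^1[-1,1]$. Since $\Delta\le1-x^2$, definition \eqref{eq:def} at
index $\lambda+1$ gives
\begin{equation}\label{eq:L1}
\bigl|\sin\theta\,(f\conv_{\lambda+1}g)(\cos\theta)\bigr|
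\le c_{\lambda+1}\|f\|_1\|g\|_1,\qquad 0<\theta<\pi .
\end{equation}
Take polynomials $f_k\to f$ and $g_k\to g$ in $L^1[-1,1]$. Then $\CI f_k\to F$ and
$\CI g_k\to G$ uniformly, so by \eqref{eq:disc} the corresponding functions $h_k$
tend to $h$ uniformly on $[0,\pi]$. By \eqref{eq:L1} and bilinearity, the right
sides of \eqref{eq:goal} for $f_k,g_k$ tend uniformly on $(0,\pi)$ to the right side
for $f,g$. Hence $h\in C[0,\pi]\cap C^1(0,\pi)$, and \eqref{eq:goal} holds.

Finally, $F\conv_\lambda G$ is continuous on $[-1,1]$, and by \eqref{eq:hop} and
\eqref{eq:L1} its continuous derivative on $(-1,1)$ is bounded by a multiple of the
integrable function $(1-x^2)^{-1/2}$. It is therefore absolutely continuous.
\hfill$\Box$

\end{document}
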